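\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\P{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}

\title{\bf The Allen-Cahn equation with nonlinear truncated Laplacians: minimal interfaces and the conjectures of De Giorgi and Gibbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the Allen-Cahn equation in $\R^N$ with the Laplacian replaced by the sum of the $k<N$ smallest eigenvalues of the Hessian. When $k=N-1$, the boundary of the zero set of any nonnegative solution is exactly a minimal hypersurface, smooth outside a set of dimension at most $N-8$, and this bound is sharp. Conversely, in any codimension, every minimal submanifold with positive reach is a zero set after dilation. We then settle De Giorgi's conjecture for monotone solutions with constant limits. They are all one-dimensional if and only if $N=2$, and those that vanish somewhere are all one-dimensional if and only if $k=N-1$ and $N\leq 8$. We also answer the two questions of Birindelli and Galise on Gibbons' conjecture.
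\end{abstract}

\section{Introduction}

Our subject is the geometry of bounded solutions, with no symmetry assumed, of the degenerate elliptic equations
\begin{equation}\label{eq}
\P_k^-U+g(U)=0\quad\text{ in }\R^N,
\end{equation}
and
\begin{equation}\label{eq-plus}
\P_k^+U+g(U)=0\quad\text{ in }\R^N,
\end{equation}
where $1\leq k<N$ and $g$ is modelled on $g(U)=U-U^3$. We show that the interfaces of these equations are minimal surfaces, without passing to any singular limit, and we determine when monotone solutions depend on one variable only.

\medskip

If $\lambda_1\leq\dots\leq\lambda_N$ are the eigenvalues of $D^2U$, the truncated Laplacians are
$$
\P_k^-U:=\lambda_1+\dots+\lambda_k,\qquad \P_k^+U:=\lambda_{N-k+1}+\dots+\lambda_N .
$$
They come from geometry \cite{Sha,Wu,AS,HL}. Their maximum principles and Liouville properties were studied in \cite{BGI,BGL}, and an interior Lipschitz estimate was recently obtained in \cite{CF}. The strong minimum principle fails for $\P_k^-$, so nonnegative solutions may have large zero sets. Positivity sets of supersolutions were characterized geometrically by Birindelli, Galise and Ishii \cite{BGI2}.

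\medskip

For $\Delta U+U-U^3=0$, level sets resemble minimal hypersurfaces at large scales. This led De Giorgi to conjecture that bounded monotone solutions are one-dimensional when $N\leq8$. The conjecture was proved for $N=2,3$ in \cite{GG,AC}, and for $N\leq 8$ by Savin \cite{Savin} when $U\to\pm1$ as $x_N\to\pm\infty$. A proof without these limits is announced in \cite{OA}. The statement fails for $N\geq9$ \cite{PKW}. When the limits are uniform, one-dimensional symmetry holds in all dimensions. This is Gibbons' conjecture, proved in \cite{BBG,BHM,Far}.

For \eqref{eq}, Birindelli and Galise \cite{BG} found that no one-dimensional solution joins $-1$ to $1$, whereas $\max(\tanh(x_N/\sqrt2),0)$ joins $0$ to $1$. They asked whether solutions with uniform limits $-1$ and $1$ (their Question 1), or $0$ and $1$ (their Question 2), must be one-dimensional. The difficulty they point out is the failure of the strong comparison principle, on which the sliding method rests. Alfaro and Jouan \cite{AJ} then described the radial solutions, and proved that none of them oscillates. We know of no earlier classification result for these equations outside the radial and one-dimensional settings.

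\section{Main results}

The following is assumed throughout. It holds for $g(U)=U-U^3$, with $\alpha=1$.

\begin{assumption}[Nonlinearity]\label{ass}
The function $g\in\mathcal C^2(\R)$ is odd, $g'(0)=1$, and $g(\alpha)=0$ for some $\alpha>0$. The quotient $g(s)/s$ is strictly decreasing on $(0,+\infty)$.
\end{assumption}

Let $q$ vanish on $(-\infty,0]$ and be the increasing solution of $q''+g(q)=0$ on $(0,+\infty)$ with $q(0)=0$, $q(+\infty)=\alpha$. Then $q(x_N)$ solves \eqref{eq}. We write $x=(x',x_N)$.

\begin{defi}[Solutions and layers]
A solution is a continuous viscosity solution of \eqref{eq} with $|U|\leq\alpha$, defined on $\R^N$ unless otherwise stated. It is one-dimensional if it is a function of $x\cdot e$ for some $e\neq0$.

A layer is a solution, nondecreasing in $x_N$, for which there are constants $\ell_-<\ell_+$ such that $U(x',x_N)\to\ell_\pm$ as $x_N\to\pm\infty$, for each $x'$.
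\end{defi}

\begin{rem}[On equation \eqref{eq-plus}]
The change $U\to-U$ exchanges \eqref{eq} and \eqref{eq-plus}. We therefore state everything for \eqref{eq}.
\end{rem}

Our first result describes what replaces the strong minimum principle.

\begin{theo}[Interfaces are minimal]\label{th:reg}
Let $k=N-1$ and let $U\geq0$ be a solution in an open set $\Omega$. Then $\Gamma:=\Omega\cap\partial\{U>0\}$ is a smooth embedded minimal hypersurface outside a closed set of Hausdorff dimension at most $N-8$, which is empty if $N\leq7$.

If $\Omega=\R^N$ and $N\leq7$, the second fundamental form of $\Gamma$ is bounded by a constant depending only on $N$.
\end{theo}

No flatness, stability or minimality is assumed. There is a converse. Recall that a closed set has positive reach if, for some $R>0$, each point at distance less than $R$ from it has a unique nearest point in it.

\begin{theo}[Prescribed zero sets]\label{th:exist}
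Let $Z\subset\R^N$ be closed, with $Z\neq\emptyset$ and $Z\neq\R^N$.
\begin{enumerate}
\item[(i)] Assume that $Z$ has positive reach and that $\partial Z$ is a smooth embedded minimal submanifold of dimension $k$. Then, for all large $\lambda$, there is a solution $U\geq0$ with $\{U=0\}=\lambda Z$.
\item[(ii)] If $k=N-1$ and $N\leq7$, the assumption in $(i)$ is also necessary for a dilate of $Z$ to be the zero set of a solution $U\geq 0$.
\item[(iii)] If $k=N-1$ and $N\geq8$, there is a solution $U\geq 0$ for which $\Gamma$ is the product of the Simons cone with $\R^{N-8}$.
\end{enumerate}
\end{theo}

Thus the zero sets are completely characterized, up to dilation, when $k=N-1\leq6$, and the bound $N-8$ is optimal. In $\R^3$ with $k=2$, there are solutions vanishing exactly on a catenoid, a helicoid or a gyroid.

\medskip

We turn to De Giorgi's conjecture, in the form considered by Savin.

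\begin{theo}[De Giorgi's conjecture]\label{th:DG}
Every layer satisfies $(\ell_-,\ell_+)=(0,\alpha)$. Moreover the following holds.
\begin{enumerate}
\item[(i)] If $k=N-1$ and $N\leq8$, every layer that vanishes somewhere has the form $q(x\cdot e-a)$, with $|e|=1$ and $a\in\R$.
\item[(ii)] If $k\leq N-2$ or $N\geq9$, there is a layer that vanishes somewhere and is not one-dimensional.
\item[(iii)] If $N=2$, every layer vanishes somewhere, and is therefore one-dimensional.
\item[(iv)] If $N\geq3$, there is a positive layer that is not one-dimensional.
\end{enumerate}
\end{theo}

For the Laplacian, a monotone solution from $-1$ to $1$ automatically has a nonempty zero set. Here this is an assumption, and it is under this assumption that the critical dimension $8$ appears. Positive layers obey a different geometry: their level sets behave like ancient curvature flows. Item $(iv)$ is modelled on the bowl soliton, and item $(iii)$ on X.-J. Wang's theorem \cite{Wang} that a convex translating curve, other than a line, lies in a strip.

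Last, we answer the two questions of \cite{BG}.

\begin{theo}[Gibbons' conjecture]\label{th:Gibbons}
Let $1\leq k<N$.
\begin{enumerate}
\item[(i)] If a solution tends to $-\alpha$ as $x_N\to-\infty$, locally uniformly in $x'$, then it is constant. In particular, no solution has uniform limits $-\alpha$ and $\alpha$.
\item[(ii)] There is a solution $0\leq U<\alpha$ which tends to $0$ as $x_N\to-\infty$ and to $\alpha$ as $x_N\to+\infty$, uniformly in $x'$, and which is not one-dimensional.
\end{enumerate}
\end{theo}

Section \ref{s:preli} gathers the tools. Theorems \ref{th:reg} and \ref{th:exist} are proved in Section \ref{s:interfaces}. Section \ref{s:half} classifies monotone solutions supported in a half-space, through a Harnack inequality. Theorems \ref{th:DG} and \ref{th:Gibbons} are proved in Section \ref{s:layers}.

\section{Preliminaries}\label{s:preli}

\subsection{Turning a frame}\label{ss:frame}

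For a $k$-dimensional subspace $P$, we also denote by $P$ the orthogonal projection onto it, and by $\tr_PX$ the trace of a quadratic form $X$ on $P$. Then $\P_k^-X=\min_P\tr_PX$ and $\P_k^+X=\max_P\tr_PX$.

Given $P$ and a unit vector $\nu$, there are an orthonormal basis $v_1,\dots,v_k$ of $P$, a unit vector $\tau\perp\nu$ and $\theta\in[0,\pi/2]$ such that
$$
v_1=\cos\theta\,\tau+\sin\theta\,\nu,\qquad v_2,\dots,v_k\perp\tau,\nu .
$$
For $w=\cos\theta'\,\tau+\sin\theta'\,\nu$, the family $w,v_2,\dots,v_k$ is still orthonormal. The vector $v_*:=v_1-w$ has length $2|\sin\frac{\theta-\theta'}2|$ and is parallel to $\cos\frac{\theta+\theta'}2\,\nu-\sin\frac{\theta+\theta'}2\,\tau$. We use two choices.
\begin{enumerate}
\item[(A)] $\theta'=0$. Then $w\perp\nu$, and $v_*$ makes an angle $\theta/2\leq\pi/4$ with the line $\R\nu$.
\item[(B)] $\theta'=-\theta-\pi/3$. Then $|v_*|\geq1$, and $v_*$ makes an angle $\pi/6$ with the line $\R\nu$.
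\end{enumerate}

\subsection{Some viscosity tools}

We use the theorem of sums \cite[Theorem 3.2]{CIL} in the following form. If $u(x)-u(y)-\Phi(x,y)$ has a local maximum, with $\Phi$ smooth, there are $(\Phi_x,X)\in\overline J^{2,+}u(x)$ and $(-\Phi_y,Y)\in\overline J^{2,-}u(y)$ such that, up to an arbitrarily small error,
\begin{equation}\label{sums}
X(v,v)-Y(w,w)\leq D^2\Phi\big((v,w),(v,w)\big)\quad\text{ for all unit vectors } v,w.
\end{equation}

The next lemma is weaker than the estimate of \cite{CF}. We include a short proof by the method of Ishii and Lions \cite{IL}.

\begin{lem}[Compactness]\label{lem:holder}
If $u$ is continuous with $|u|\leq C$ and $-C\leq\P_k^-u\leq C$ in $\R^N$, then $|u(x)-u(y)|\leq 33C|x-y|^{1/2}$.
\end{lem}

\begin{proof}
Otherwise, for small $\ep>0$, the function $u(x)-u(y)-33C|x-y|^{1/2}-\ep|x|^2$ has a positive maximum, at a point where $0<|x-y|\leq1$. Take $P$ with $\tr_PY=\P_k^-Y$, take $\nu=(x-y)/|x-y|$, and make choice (B). The second derivative of $|\cdot|^{1/2}$ at $x-y$ along $v_*$ is $-\frac1{16}|x-y|^{-3/2}|v_*|^2\leq-\frac1{16}$. Summing \eqref{sums} over the pairs $(w,v_1)$ and $(v_i,v_i)$, $i\geq 2$, gives $-2C\leq-\frac{33}{16}C+2k\ep$, which is false for small $\ep$.
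\end{proof}

Hence translates of a solution subconverge locally uniformly to a solution. Applying this along a minimizing sequence, we get $g(\inf U)\leq0$. Therefore
\begin{equation}\label{liouville}
\inf U>0\quad\Longrightarrow\quad U\equiv\alpha.
\end{equation}

\begin{lem}[Sub and supersolutions]\label{lem:perron}
Let $0\leq\underline U\leq\overline U\leq\alpha$, where $\underline U$ is a continuous subsolution and $\overline U$ a lower semicontinuous supersolution. Then there is a solution $U$ with $\underline U\leq U\leq\overline U$. It is nondecreasing in $x_N$ if $\underline U$ is.
\end{lem}

\begin{proof}
Take $M>0$ such that $g(s)+Ms$ is increasing on $[0,\alpha]$. For $f$ bounded and continuous, the equation $Mu-\P_k^-u=f$ has a comparison principle among bounded functions: subtract $\ep(|x|^2+2k/M)$ from the subsolution and compare in a large ball \cite{CIL}. By Perron's method it has a unique bounded continuous solution. Set $U_0=\underline U$ and $MU_{j+1}-\P_k^-U_{j+1}=g(U_j)+MU_j$. By comparison, $U_j\leq U_{j+1}\leq\overline U$, and monotonicity in $x_N$ is preserved. By Lemma \ref{lem:holder}, the sequence converges locally uniformly to a solution.
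\end{proof}

A nonnegative function automatically satisfies the subsolution condition at its zeros. We fix $\delta_0\in(0,\alpha)$ such that $g(s)>\frac34s$ on $(0,\delta_0]$. The supersolution property immediately gives the following.

\begin{lem}[Sweeping]\label{lem:sweep}
Let $U$ be a solution and let $W$ be smooth near $x$, with $0<W(x)\leq\delta_0$ and $\P_k^-W(x)\geq-\frac34W(x)$. Then $U/W$ cannot have at $x$ a local minimum with value in $(0,1)$.
\end{lem}

Last, we fix two nondecreasing continuous profiles, vanishing on $(-\infty,0]$ and smooth on $[0,+\infty)$. The first one, $\Psi$, equals $s^2$ on $[0,1]$ and $2$ on $[2,+\infty)$. The second one, $\psi$, is linear near $0^+$, equals $1$ on some $[\rho,+\infty)$, and satisfies $\psi'\leq1$ and $-\psi/4\leq\psi''\leq0$ on $(0,+\infty)$.

\subsection{Some geometric tools}

Following White \cite{White}, a relatively closed subset $\Sigma$ of an open set is called {\it $k$-minimal} if $\P_k^-\varphi(x)\leq0$ whenever $\varphi$ is smooth and $\varphi|_\Sigma$ has a local maximum at $x$. Minimal submanifolds of dimension $k$, and supports of stationary $k$-varifolds, are $k$-minimal \cite{White}. A closed set whose boundary is $k$-minimal is $k$-minimal. If $Z$ is $k$-minimal, then $\alpha\mathbf 1_{\R^N\setminus Z}$ is a supersolution. The converse below is close to \cite{BGI2}.

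\begin{lem}[Zero sets]\label{lem:zero}
The zero set $Z$ of a solution $U\geq0$ in $\Omega$ is $k$-minimal in $\Omega$.
\end{lem}

\begin{proof}
Let $\varphi|_Z$ have a local maximum at $z$, which we may assume strict. Then $\varphi-jU$ has local maxima at points $x_j\to z$. There, $\P_k^-\varphi(x_j)\leq-jg(U(x_j))\leq0$.
\end{proof}

\begin{lem}[Maximum principle on minimal sets]\label{lem:max}
Let $\Sigma_0\subset\Sigma$ be compact sets, with $\Sigma\setminus\Sigma_0$ $k$-minimal in $\R^N\setminus\Sigma_0$.
\begin{enumerate}
\item[(i)] If $u$ is continuous and $\P_k^-u\geq0$ near $\Sigma$, then $\max_\Sigma u=\max_{\Sigma_0}u$.
\item[(ii)] If $U\geq0$ is a solution near $\Sigma$ and $\Sigma\subset\overline B_{1/2}(x_0)$, then $\max_\Sigma U\leq2\max_{\Sigma_0}U$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality $\P_k^-u\geq0$ is a family of linear inequalities with constant coefficients, so it is preserved by mollification. For smooth $u$, the maximum of $u+\ep|x|^2$ on $\Sigma$ is attained on $\Sigma_0$ by definition. This gives $(i)$. Since $g(U)\leq U$, we obtain $(ii)$ by applying $(i)$ to $U+m|x-x_0|^2$ and letting $m\searrow\max_\Sigma U$.
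\end{proof}

The next lemma is in the spirit of \cite{HL}, but requires no regularity of the set.

\begin{lem}[Distance to a minimal set]\label{lem:log}
Let $k=N-1$, let $Z$ be closed, and let $d$ be the distance to $Z$. Then $\P_k^-(-\log d)\geq0$ at every point $x\notin Z$ having a nearest point $z$ around which $Z$ is $k$-minimal.
\end{lem}

\begin{proof}
Let $\varphi$ touch $-\log d$ from above at $x$, and set $\nu=(x-z)/d(x)$, so that $\nabla\varphi(x)=-\nu/d(x)$. Let $P$ be a hyperplane, make choice (A), and let $O$ be the rotation of the plane $(\tau,\nu)$ that sends $\tau$ to $v_1$. The function
$$
\chi(y):=-\varphi\big(x+O(y-z)\big)-\log\big|x+O(y-z)-y\big|
$$
restricted to $Z$ has a local maximum at $z$, and $\nabla\chi(z)=\nu/d(x)$. Testing with $e^{\Lambda\chi}$ and letting $\Lambda\to+\infty$ gives $\tr_{\nu^\perp}D^2\chi(z)\leq0$. This reads
$$
\tr_PD^2\varphi(x)\geq\frac{2(v_*\cdot\nu)^2-|v_*|^2}{d^2(x)},
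$$
and the right hand side is nonnegative by (A).
\end{proof}

We use the classical theory of perimeter minimizers \cite{Giusti}, and the following theorem.

\begin{theo}[Schoen and Simon \cite{SS}]\label{th:SS}
Let $\Sigma_j$ be orientable embedded stable minimal hypersurfaces in a ball $B\subset\R^N$, relatively closed up to singular sets of dimension at most $N-8$, with bounded areas. Then a subsequence converges in $B$, as varifolds and locally in Hausdorff distance. The support of the limit is a smooth embedded minimal hypersurface outside a closed set of dimension at most $N-8$, empty if $N\leq7$. Near its regular points the convergence is smooth, possibly with several sheets. If $N\leq7$, the curvatures are bounded on the half ball in terms of $N$, the radius and the area bound.
\end{theo}

For $N=2$ this is an elementary statement on disjoint chords.

\section{Interfaces}\label{s:interfaces}

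\subsection{Regularity}

We prove Theorem \ref{th:reg} by approximating $\Gamma$ with solutions of a Plateau problem inside $\{U>0\}$. Obstacle problems of this kind appear in the study of mean convex hulls \cite{Spa}, and the conclusion parallels White's description of limits of mean convex flows \cite{White0}. In this subsection, minimal means $(N-1)$-minimal.

Let $x_0\in\Gamma$ and $B:=B_r(x_0)$, with $r\leq1/2$ and $\overline B_{4r}(x_0)\subset\Omega$. Let $d$ be the distance to $\{U=0\}\cap\overline B_{4r}(x_0)$. By Lemmas \ref{lem:zero} and \ref{lem:log}, $\P_k^-(-\log d)\geq0$ near $\overline B\cap\{d>0\}$.

For $\ep>0$, choose a smooth open set $E$ with $\{d\geq3\ep\}\subset E\subset\{d>2\ep\}$. Let $F$ minimize the perimeter in $B_{2r}(x_0)$ under the constraints
$$
F\setminus B=E\setminus B,\qquad F\subset\{d\geq\ep\}.
$$
Let $K$ and $K'$ be the supports of Lebesgue measure restricted to $F\cap B$ and to $B\setminus F$. They are compact and cover $\overline B$.

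\medskip

\noindent{\bf Step 1: $K$ is minimal away from $\overline E\cap\partial B$.} Let $x\in K\setminus(\overline E\cap\partial B)$. Near $x$ we have $F\subset B$, so we are free to remove parts of $F$. Assume that $\varphi|_K$ has a strict local maximum at $x$ and that $\P_k^-\varphi(x)>0$. Then $\Delta\varphi\geq\P_k^-\varphi>0$ in a small ball $B'$ around $x$. For $X_\eta:=\nabla\varphi/\sqrt{\eta^2+|\nabla\varphi|^2}$, this gives
$$
\mathrm{div}\,X_\eta=\frac{\tr\big((I-X_\eta\otimes X_\eta)D^2\varphi\big)}{\sqrt{\eta^2+|\nabla\varphi|^2}}\geq c>0\quad\text{ in }B',
$$
uniformly in $\eta\in(0,1)$. For almost every $t$ slightly below $\varphi(x)$, the set $G:=F\cap B'\cap\{\varphi>t\}$ has positive measure and is relatively compact in $B'$. The divergence theorem on $G$ gives, as $\eta\to0$,
$$
c|G|\leq\Per(F;B')-\Per(F\setminus G;B').
$$
This contradicts the minimality of $F$.

\medskip

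\noindent{\bf Step 2: the obstacle is not touched.} By Step 1 and Lemma \ref{lem:max} $(i)$ applied to $-\log d$, we have $K\subset\{d\geq2\ep\}$. Hence $F$ locally minimizes the perimeter in $B$, with no constraint. Its boundary $\Sigma_\ep:=K\cap K'\cap B$ is a minimal hypersurface with a singular set of dimension at most $N-8$. It is stable in $B$, because small variations remain in $\{d\geq\ep\}$. Comparing $F$ with $E\setminus B$ shows that its area is at most that of $\partial B$.

\medskip

\noindent{\bf Step 3: $U$ is small on $K'$.} Let $x\in K'\setminus(\partial B\setminus E)$. If $d(x)\leq\ep$, then $x\in B\setminus K$ is interior to $K'$. If $d(x)>\ep$, we are free to enlarge $F$ near $x$, and Step 1 applies to the complement of $F$. Thus $K'$ is minimal away from $\partial B\setminus E$. By Lemma \ref{lem:max} $(ii)$,
$$
\max_{K'}U\leq 2\max_{\overline B\cap\{d\leq3\ep\}}U\to0\quad\text{ as }\ep\to0.
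$$

\noindent{\bf Step 4: conclusion.} On $\Sigma_\ep$ the function $U$ is positive and uniformly small. So every limit point in $B$ of the sets $\Sigma_\ep$ lies in $\Gamma$. Conversely, consider a ball in $B$ centered on $\Gamma$. Its center is not in $K$ by Step 2, and for small $\ep$ it contains a point outside $K'$ by Step 3. Being connected, it meets $\Sigma_\ep$. Hence $\Sigma_\ep\to\Gamma\cap B$ locally in Hausdorff distance, and Theorem \ref{th:SS} concludes. When $\Omega=\R^N$, taking $r=1/2$ gives the curvature bound. \qed

\subsection{Prescribing the zero set}\label{ss:prescribe}

We now prove Theorem \ref{th:exist}.

$\bullet$ {\it Item $(i)$.} After dilation, the reach of $Z$ is at least $R$, as large as we wish. Let $d$ be the distance to $Z$. It is smooth on $\{0<d<R\}$. The eigenvalues of $D^2d^2$ are $2$, with multiplicity $N-k$, and $2d\kappa_i/(1+d\kappa_i)$ for $1\leq i\leq k$, see \cite{AS}. Here the $\kappa_i$ are the principal curvatures of $\partial Z$ at the nearest point, in the direction $\nabla d$. The reach gives $\kappa_i\geq-1/R$, and $\sum\kappa_i=0$, so $|\kappa_i|\leq N/R$. Set $L:=R/(4N)$. On $\{0<d\leq2L\}$,
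$$
\P_k^-d^2=2d\sum_i\frac{\kappa_i}{1+d\kappa_i}=-2d^2\sum_i\frac{\kappa_i^2}{1+d\kappa_i}\geq-\frac C{L^2}d^2 .
$$
On $\{d\geq L\}$ we have $\Psi(d/L)\geq1$ and $|D^2\Psi(d/L)|\leq CL^{-2}$. Therefore
\begin{equation}\label{sub-d}
\underline U:=\tfrac12\delta_0\Psi(d/L)
\end{equation}
satisfies $\P_k^-\underline U\geq-CL^{-2}\underline U$, and is a subsolution for large $R$. Since $Z$ is $k$-minimal, Lemma \ref{lem:perron} applies with $\overline U=\alpha\mathbf 1_{\R^N\setminus Z}$.

$\bullet$ {\it Item $(ii)$.} Let $Z=\{U=0\}$. By Theorem \ref{th:reg}, $\partial Z=\Gamma$ is smooth and minimal, with bounded curvature. If the reach of $Z$ is zero, there are points $x_j$ at distance $\ep_j\to0$ from $Z$, each having two nearest points. Move $x_j$ to the origin and dilate by $1/\ep_j$. The sheets of $\Gamma$ through the two nearest points subconverge smoothly to two hyperplanes tangent to the unit sphere. These cannot cross, since $\Gamma$ is embedded.

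They cannot coincide either. Indeed, the two sheets would be equal or strictly ordered. In the first case, $|x|^2$ is strictly convex on the sheet and has a single minimum point. In the second case, one sheet separates the other from the closed unit ball.

So the two hyperplanes are parallel, on opposite sides of the origin. Take a catenoid with axis normal to them and with its waist through the origin, wide enough to cross both of them. If $N=2$, take a normal line instead. In the original scale, its part between the two sheets is compact, has diameter $O(\ep_j)$, contains $x_j$ and has its boundary in $Z$. Lemma \ref{lem:max} $(ii)$ gives $U(x_j)=0$, a contradiction.

$\bullet$ {\it Item $(iii)$.} Write $x=(y,z)\in\R^4\times\R^4$, $r=|x|$, $\gamma=(|y|^2-|z|^2)/r^2$ and $f=r^{7/2}\gamma$. On the unit sphere, $\Delta\gamma=-16\gamma$ and $|\nabla\gamma|^2=4(1-\gamma^2)$. It follows that $|\nabla f|^2=r^5(4+\frac{33}4\gamma^2)$ and
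$$
|\nabla f|^2\Delta f-D^2f(\nabla f,\nabla f)=r^{13/2}\gamma\left(1+\tfrac{825}8\gamma^2\right).
$$
Hence, on $\{f>0\}$ and for every hyperplane $P$,
$$
\tr_PD^2f\geq cf/r^2-C|P\nabla f|/r .
$$
Since $\tr_PD^2f^p=pf^{p-1}\big(\tr_PD^2f+(p-1)|P\nabla f|^2/f\big)$, we get $\P_7^-f^p\geq0$ for some large $p$.

Let $f_1:=f\chi(r)$, where $\chi>0$ is smooth, equals $1$ for $r\leq1$ and equals $r^{-5/2}$ for $r\geq2$. On $\{r\geq1\}$ the derivatives $\nabla f_1$ and $D^2f_1$ are bounded, and
$$
\tr_PD^2f_1\geq-C\big(f_1+|P\nabla f_1|\big)\quad\text{ where }f_1>0 .
$$
For $r\leq2$ this holds because the cone $\{f_1=0\}$ is minimal and $\nabla f_1\neq0$ on it. For $r\geq2$ it follows by homogeneity. Consequently $W:=\Psi\big(\max(f_1,0)^{p/2}\big)$ satisfies $\P_7^-W\geq-CW$ in $\R^8$. As a function on $\R^N$, it satisfies $\P_{N-1}^-W=\min(\P_7^-W,\Delta W)\geq-2CW$ if $N>8$. Thus $\frac12\delta_0W(x/L)$ is a subsolution for large $L$. Its zero set $\{f\leq0\}\times\R^{N-8}$ has stationary boundary, and we conclude as in $(i)$. \qed

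\section{Solutions supported in a half-space}\label{s:half}

In this section, $k=N-1$ and $n:=(0,\dots,0,1)$. We consider a solution $U$ such that
\begin{equation}\label{half}
U=0\text{ on }\{x_N\leq0\},\qquad U>0\text{ on }\{x_N>0\},\qquad U\text{ is nondecreasing along }e,
\end{equation}
for some unit vector $e$ with $e\cdot n>0$.

\subsection{A Harnack inequality}

\begin{lem}[Harnack inequality]\label{lem:harnack}
Under \eqref{half}, there are $c,m>0$ such that
$$
U(x)\geq c\left(\frac{x_N-y_N}{|x-y|}\right)^{m}U(y)\quad\text{ whenever }x_N>y_N>0.
$$
\end{lem}

\begin{proof}
We double the variables, with a cutoff inspired by Korevaar's gradient estimate for minimal graphs \cite{Kor}.

\medskip

\noindent{\bf Step 1: an angular function.} For $z_N>0$, let $r=r(z)$ be the distance from $z$ to $\R e$, and let $\ell(z):=\log(r/z_N)$ where $r>0$. Then $\nabla\ell=\nabla r/r-n/z_N$. Since $\nabla r\perp e$, the angle between $\nabla r$ and $\pm n$ is bounded below. So $|\nabla\ell|$ is comparable to $1/r+1/z_N$, and $|D^2\ell|\leq C|\nabla\ell|^2$. Moreover $r^2D^2\log r\leq I-2\nabla r\otimes\nabla r$. Hence, if $v$ makes an angle $\beta\leq\pi/4$ with the line $\R\nabla\ell$,
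$$
D^2\ell(v,v)\leq\big(\tan^2\beta-1+o(1)\big)(\nabla\ell\cdot v)^2\quad\text{ as }\ell\to-\infty .
$$
For large constants $\ell_0$ and $M$, set
$$
f:=\chi(\ell),\qquad \chi(\ell):=-\frac1M\log\big(1+e^{-M(\ell+\ell_0)}\big).
$$
Then $f<0$, $0<\chi'<1$ and $\chi''=-M\chi'(1-\chi')$. In the {\it inner zone} $\{\ell\leq-\ell_0\}$ we have $\chi'\geq1/2$ and $\ell+\ell_0\leq f+1$. In the {\it outer zone} $\{\ell>-\ell_0\}$ we have $\chi'\leq1/2$ and $f\geq-1$. For $\ell_0$ and $M$ large, depending only on $e$, we obtain
\begin{equation}\label{hessf}
D^2f(v,v)\leq\begin{cases}
-\frac12(\nabla f\cdot v)^2&\text{ if }\beta\leq\pi/6,\text{ or if }\beta\leq\pi/4\text{ in the outer zone},\\[3pt]
\frac1{100}(\nabla f\cdot v)^2&\text{ if }\beta\leq\pi/4 .
\end{cases}
\end{equation}

\noindent{\bf Step 2: the test function.} Fix $\sigma,\ep,h>0$ and $R\geq4h$. Set $\kappa:=1/100$ and
$$
z:=x-y-\sigma e,\quad \zeta:=\frac{x_N}h+\frac{|x|^2}{R^2},\quad \omega(x):=\ep-100\log(1-\zeta),\quad s:=f(z)+\omega(x).
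$$
We claim that, for $R$ large in terms of $\ep$ and $h$,
\begin{equation}\label{claim}
U(x)\geq(1-e^{\kappa s})^2U(y)\quad\text{ on }\mathcal O:=\{y_N>0,\ z_N>0,\ r>0,\ \zeta<1,\ s<0\}.
\end{equation}
Letting $R\to+\infty$, $h\to+\infty$, $\ep\to0$ and $\sigma\to0$ then gives $U(x)\geq(1-e^{\kappa f(x-y)})^2U(y)$. This proves the lemma with $m=2M$, the case $r=0$ following by continuity.

On $\mathcal O$ we have $z_N\leq h$ and $f<-\ep$, so that $r\leq C_\ep z_N$ and $\chi'\geq c_\ep$. Also
$$
\frac1{h(1-\zeta)}\leq|\nabla\omega|\leq\frac{300}{h(1-\zeta)} .
$$
In the inner zone, $f<-\omega\leq\log(1-\zeta)$ gives $r\leq he^{1-\ell_0}(1-\zeta)$. Increasing $\ell_0$, we thus have
\begin{equation}\label{inner}
|\nabla\omega|\leq\tfrac1{10}|\nabla f|\quad\text{ in the inner zone}.
\end{equation}
In the outer zone, $\omega\leq1$ and $|\nabla f|\geq c_\ep/h$. So $|\nabla f|\geq c_\ep/(h(1-\zeta))$ in both zones.

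Since $r\leq C_\ep z_N$, the angle between $\nabla f$ and $\pm n$ is bounded below. For large $R$, so is the angle between $\nabla f$ and $\pm\nabla\omega$. Now $|P\nu_1|^2+|P\nu_2|^2\geq1-|\nu_1\cdot\nu_2|$ for unit vectors $\nu_1,\nu_2$ and any hyperplane $P$. This is where $k=N-1$ is used. It yields
\begin{equation}\label{transverse}
|P\nabla f|^2+|P\nabla\omega|^2\geq\frac{c_\ep}{h^2(1-\zeta)^2}.
\end{equation}

\noindent{\bf Step 3: the inequality at a maximum.} Assume that $(1-e^{\kappa s})^2U(y)/U(x)$ has a supremum larger than $1$ on $\mathcal O$. The set $\mathcal O$ is bounded, and on it $x_N\geq\sigma e\cdot n$, so $U(x)$ is bounded below. At a limit point of a maximizing sequence, $U(y)>U(x)$. Hence $y_N>0$, and $r>0$ by monotonicity along $e$. It follows that $z_N>0$, $\zeta<1$ and $s<0$. So the supremum is attained in $\mathcal O$.

The function $T:=-\log U$ solves $\P_k^+(D^2T-\nabla T\otimes\nabla T)=g(U)/U$. At our point, $T(x)-T(y)-\phi(s)$ is maximal, where
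$$
\phi(s):=-2\log(1-e^{\kappa s}),\qquad \phi''/\phi'=\kappa+\phi'/2 .
$$
Apply the theorem of sums, and let $P$ be a hyperplane realizing $\P_k^+$ at $x$. Use subsection \ref{ss:frame} with $\nu=\nabla f/|\nabla f|$, and bound $\P_k^+$ at $y$ from below with the frame $w,v_2,\dots,v_k$. Set
$$
a:=P\nabla\omega,\qquad b:=\nabla f\cdot v_1=|P\nabla f|,\qquad b':=\nabla f\cdot w .
$$
Since $g(U)/U$ is strictly larger at $x$ than at $y$, summing \eqref{sums} and dividing by $\phi'$ gives
\begin{equation}\label{J}
0<J+\tr_PD^2\omega=J+\frac{|a|^2}{100}+\frac{200k}{(1-\zeta)R^2},
\end{equation}
where
$$
J:=D^2f(v_*,v_*)+\Big(\kappa+\frac{\phi'}2\Big)\big|a+(b-b')v_1\big|^2-\phi'|a+bv_1|^2+\phi'b'^2 .
$$

\noindent{\bf Step 4: the choice of $w$.} We show that $w$ can be chosen so that $J\leq-\frac1{50}(|a|^2+b^2)$.

$\bullet$ Assume $\phi'\leq1/10$. Then $e^{\kappa s}\leq5/6$, so $f<-1$ and we are in the inner zone. Choice (B) gives $(b-b')^2\geq\frac34|\nabla f|^2$. By \eqref{hessf} and \eqref{inner},
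$$
J\leq-\tfrac12(b-b')^2+\tfrac{12}{100}\big(|a|^2+(b-b')^2\big)+\tfrac1{10}|\nabla f|^2\leq-\tfrac16|\nabla f|^2,
$$
which is enough.

$\bullet$ Assume $\phi'>1/10$. Choice (A) gives $b'=0$, $\nabla f\cdot v_*=b$ and
$$
J\leq D^2f(v_*,v_*)-\tfrac1{25}|a+bv_1|^2 .
$$
In the outer zone, or if $\theta\leq\pi/3$, the first term is at most $-b^2/2$. We conclude since $|a|^2+b^2\leq2|a+bv_1|^2+3b^2$. Otherwise $b\geq\frac{\sqrt3}2|\nabla f|\geq8|a|$ by \eqref{inner}, and $J\leq(\frac1{100}-\frac{49}{1600})b^2\leq-\frac1{50}(|a|^2+b^2)$.

For large $R$, this bound and \eqref{transverse} contradict \eqref{J}. So \eqref{claim} holds.
\end{proof}

\subsection{One-dimensional symmetry}

\begin{theo}[Half-space]\label{th:half}
Under \eqref{half}, we have $U(x)=q(x_N)$.
\end{theo}

\begin{proof}
Fix $a>0$ and $x^0\in\R^N$, and set
$$
W(x):=\tfrac12\delta_0\,\Psi\Big(\frac{x_N-a}L\Big)\exp\Big(-\frac1L\sqrt{1+|x-x^0|^2}\Big).
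$$
Since $\Psi''\geq\frac12\Psi'^2/\Psi-C\Psi$, Young's inequality gives $D^2W\geq-\frac CLW\,I$ on $\{x_N>a\}$. Fix $L$ large, so that $\P_k^-W\geq-\frac34W$. By Lemma \ref{lem:harnack}, $U$ has a polynomial lower bound on $\{x_N\geq a\}$. Hence $U/W$ attains a positive minimum on $\{x_N>a\}$, and $U\geq W$ by Lemma \ref{lem:sweep}. Evaluating at $x=x^0$, we find that $\inf_{\{x_N\geq t\}}U>0$ for every $t>0$.

Let $\ep>0$. Then $\lambda:=\inf_{\{x_N>\ep\}}U/q(x_N-\ep)$ is positive. Assume $\lambda<1$, and translate along a minimizing sequence. In the limit, a solution is touched from below by $\lambda Q$, at a point where $Q>0$. Here $Q$ is a translate of $q(x_N)$ or the constant $\alpha$. This gives $g(\lambda Q)\leq\lambda g(Q)$, which contradicts Assumption \ref{ass}. So $U\geq q(x_N-\ep)$.

Similarly, if $\lambda:=\sup_{\{x_N>0\}}U/q(x_N+\ep)>1$, we get a contact from above at a point where $Q>0$. Then $g(\lambda Q)\geq\lambda g(Q)$, again a contradiction. Let $\ep\to0$ to conclude.
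\end{proof}

\section{Layers and the conjectures of De Giorgi and Gibbons}\label{s:layers}

\subsection{The state $-\alpha$ is never a limit}

We prove Theorem \ref{th:Gibbons} $(i)$ with a barrier modelled on the unbounded sign-changing radial solutions of \cite{AJ}. The function $V:=-U$ solves \eqref{eq-plus}, and is arbitrarily close to $\alpha$ on some arbitrarily large balls.

For $\xi\in(\alpha/2,\alpha)$, solve $\varphi'=-\frac r{2k}g(\varphi)$, $\varphi(0)=\xi$, up to the radius $r_0$ where $\varphi=\alpha/2$. Note that $r_0\to+\infty$ as $\xi\to\alpha$. Continue $\varphi$ as a $\mathcal C^1$ function with $\varphi''=1+2\max_{[0,\alpha]}g$. For $\xi$ close to $\alpha$, it keeps decreasing up to some $r_1$ with $\varphi(r_1)<-\alpha$. We have
$$
\frac kr\varphi'+g(\varphi)>0\ \text{ on }[0,r_0],\qquad \varphi''+\frac{k-1}r\varphi'+g(\varphi)>0\ \text{ on }(r_0,r_1]\cap\{\varphi\geq-\alpha\}.
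$$
Hence $\varphi(|\cdot-z|)$ cannot touch $V$ from below in $\overline B_{r_1}(z)$. At the radius $r_0$, one tests with a smooth radial minorant having the same slope. The set of $z$ such that $V>\varphi(|\cdot-z|)$ on $\overline B_{r_1}(z)$ is therefore open, closed and nonempty. So $V>\xi$ everywhere, and $V\equiv\alpha$. \qed

\medskip

The limits of a layer are locally uniform by Lemma \ref{lem:holder}. They are thus constant solutions, that is, zeros of $g$. We have just excluded $\ell_-=-\alpha$. So $(\ell_-,\ell_+)=(0,\alpha)$, and layers are nonnegative.

\subsection{Layers that vanish somewhere}

We prove Theorem \ref{th:DG} $(i)$. Let $Z:=\{U=0\}\neq\emptyset$. Then $Z=\{x_N\leq h(x')\}$ for some upper semicontinuous $h:\R^{N-1}\to[-\infty,+\infty)$. By Theorem \ref{th:reg}, $\Gamma=\partial Z$ is minimal, with a singular set that is empty or of dimension zero.

Near a regular point, take the unit normal $\nu$ pointing to a side where $U>0$. By monotonicity, the Jacobi field $\nu_N$ is nonnegative. If it vanishes at a point, then the whole component of the regular part is vertical, by the strong maximum principle and analyticity. Some vertical line through this component avoids the singular set, and is then contained in $\Gamma$. This contradicts $\ell_+=\alpha$. So $\nu_N>0$ at all regular points.

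In particular $\Gamma$ contains no vertical segment. Hence $h$ is continuous with values in $[-\infty,+\infty)$, and $\Gamma$ is its graph over the open set $\{h>-\infty\}$. There $h$ solves the minimal surface equation outside a closed set of dimension zero, and such a set is removable \cite{Simon}. So $\Gamma$ is a smooth, complete, stable minimal graph.

Assume $0\in\Gamma$. Test the minimal surface equation with $\eta\min(\max(h+R,0),2R)$, where $\eta$ is a cutoff between the balls of radii $R$ and $2R$ in $\R^{N-1}$. This function has compact support in $\{h>-\infty\}$, and we obtain
$$
\mathcal H^{N-1}(\Gamma\cap B_R)\leq CR^{N-1}.
$$
By Theorem \ref{th:SS} and the monotonicity formula, $\Gamma/R_j$ converges to a cone $\mathcal K$ for some $R_j\to+\infty$. This cone is smooth away from the origin, and smooth everywhere if $N\leq7$.

If $N=8$, its link is a closed minimal hypersurface of the sphere, hence connected and two-sided. By smooth convergence, it has a unit normal with $\nu_N\geq0$. On the link, $\Delta\nu_N+|A|^2\nu_N=0$. So either $\nu_N>0$, and integration gives $A\equiv0$, or $\nu_N\equiv0$. In the second case $\mathcal K$ is invariant under vertical translations, and the origin cannot be an isolated singular point.

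In all cases $\mathcal K$ is a hyperplane, and the convergence is smooth near the origin. This forces the curvature of $\Gamma$ to vanish. Being a graph, $\Gamma$ is a single non vertical hyperplane. After a rigid motion, $U$ satisfies \eqref{half}, and Theorem \ref{th:half} concludes. \qed

\medskip

We now prove Theorem \ref{th:DG} $(ii)$.

$\bullet$ Assume $k\leq N-2$. Let $d$ be the distance to the convex set $Z:=\{x_N\leq-x_1^2\}$, and let $U:=q(d)$. Outside $Z$, the Hessian of $U$ has the negative eigenvalue $q''$, one positive eigenvalue, and $N-2$ zero eigenvalues. So $\P_k^-U=q''=-g(U)$. The set $Z$ is a union of $k$-planes, hence $k$-minimal, which gives the supersolution condition on $Z$. Thus $U$ is a layer, and it is not one-dimensional.

$\bullet$ Assume $k=N-1$ and $N\geq9$. Let $Z_0\subset\R^9$ be the subgraph of the entire non affine minimal graph of Bombieri, De Giorgi and Giusti \cite{BDG}. It minimizes the perimeter and is invariant under $O(4)\times O(4)$.

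Translate $Z_0$ along any divergent sequence of points of $\partial Z_0$. A subsequence converges to a perimeter minimizer invariant under a three-dimensional space of translations, obtained as limits of the rotations. By Simons' theorem this limit is a half-space. By De Giorgi's regularity theorem the boundaries converge smoothly, with one sheet \cite{Giusti}. Hence $Z_0$ has positive reach.

Apply the construction of Theorem \ref{th:exist} $(i)$ to $Z=\R^{N-9}\times Z_0$. The subsolution \eqref{sub-d} is nondecreasing in $x_N$ and tends to $\delta_0$ as $x_N\to+\infty$. By Lemma \ref{lem:perron} and \eqref{liouville}, the resulting solution is a layer. Its interface is not flat. \qed

\subsection{No positive layer in the plane}

We prove Theorem \ref{th:DG} $(iii)$. The last step adapts the width estimate behind Wang's theorem \cite{Wang}.

Assume that $U>0$ is a layer in $\R^2$. For $T\geq T_0:=\max(1,-\log\delta_0)$, let $A_T:=\{U\geq e^{-T}\}$, and let $C_T$ be its closed convex hull. The sets $A_T$ meet every vertical line, are stable under upward translations, and exhaust the plane. We may assume $0\in A_{T_0}$.

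\medskip

\noindent{\bf Step 1: chords.} Let $p,p'\in A_T$ with $p_1<p_1'$. Let $\ell$ be the signed distance to the line $(pp')$, positive above it. Then
\begin{equation}\label{chord}
U\geq e^{-T}\psi(\ell)\quad\text{ in }\{p_1\leq x_1\leq p_1'\}.
\end{equation}
Indeed, by monotonicity, $U/(e^{-T}\psi(\ell))$ attains its infimum on the part of the strip where $\ell>0$, and is at least $1$ on the vertical sides. So Lemma \ref{lem:sweep} applies. Approximating $C_T$ from inside by polygons with vertices in $A_T$, we deduce
\begin{equation}\label{hull}
U(x)\geq e^{-T}\psi\big(\mathrm{dist}(x,\R^2\setminus C_T)\big).
\end{equation}
In particular $C_T\neq\R^2$.

\medskip

\noindent{\bf Step 2: wedges.} Let $T_0\leq T\leq T'$, and let $H$ be $\R^2$ or a closed half-plane. Let $\ell_1,\ell_2$ be affine with $|\nabla\ell_i|\leq1$, and let $\varrho_0:=\min(\ell_1,\ell_2)$. Assume that $U\geq e^{-T'}\psi(\varrho_0)$ in $H$, and that $U\geq e^{-T}$ on $\partial H\cap\{\varrho_0>0\}$. Then
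\begin{equation}\label{wedge}
U\geq e^{-T}\psi\left(\frac{\ell_1+\ell_2}2-\frac12\sqrt{(\ell_1-\ell_2)^2+8|\nabla(\ell_1-\ell_2)|^2T'}\right)\quad\text{ in }H.
\end{equation}
To see this, let $\varrho(x,t)$ solve the heat equation with initial datum $\min(\varrho_0,R-|x|)$. It is concave, $1$-Lipschitz, and below its initial datum. For $0<\lambda<1$ and $0\leq t\leq4(T'-T)$, set $W:=\lambda e^{-T'+t/4}\psi(\varrho)$. This function has compact support. Where it is positive, concavity gives $\lambda_1(D^2\varrho)\geq\Delta\varrho$, and so
$$
\lambda_1(D^2W)+g(W)\geq\partial_tW-\tfrac12W+g(W)>\partial_tW .
$$
We have $W<U$ at $t=0$ and on $\partial H$. At a first contact point we would have $\partial_tW\geq0$ and $\lambda_1(D^2W)+g(W)\leq0$, which is impossible. Let $R\to+\infty$ and $\lambda\to1$. Then \eqref{wedge} follows from $e^{t\Delta}|\ell|\leq\sqrt{\ell^2+2|\nabla\ell|^2t}$, valid for affine $\ell$.

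\medskip

\noindent{\bf Step 3: rectangles.} Let $(y_1,y_2)$ be orthonormal coordinates centered at $0$. Assume that $U\leq e^{-T}$ on the sides $\{|y_1|=a\}$ and $\{y_2=-b\}$ of $[-a,a]\times[-b,b]$. Then, if $T$ is large,
\begin{equation}\label{rect}
\max(a^2,ab)\geq T/8 .
\end{equation}
Otherwise $\mu:=T/(2b)\geq4a$. The function $W:=\max(1,\alpha)\exp\big(-T+a^2-y_1^2+\mu(y_2+b)\big)$ is above $U$ on all four sides. Its second derivative in the direction orthogonal to $\nabla W$ is $-2\mu^2W/(\mu^2+4y_1^2)<-W$. Since $g(U)\leq U$, no multiple of $W$ can touch $U$ from above inside the rectangle. Hence $e^{-T_0}\leq W(0)\leq\max(1,\alpha)e^{-3T/8}$, which is false for large $T$.

\medskip

\noindent{\bf Step 4: the recession cone of $C_T$ is the upward vertical ray.} This cone contains $(0,1)$. It does not contain $(0,-1)$, since $C_T\neq\R^2$. Assume that it has interior points for some $T$, which we rename $T_0$. Write it as $\mathcal R=\{n_1\cdot x\geq0,\ n_2\cdot x\geq0\}$, with unit vectors $n_1\neq-n_2$.

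If $p\in A_T$, then $p+\mathcal R\subset C_T$. By \eqref{hull}, we may apply \eqref{wedge} with $H=\R^2$, $\ell_i=n_i\cdot(x-p)$ and the levels $T_0\leq T$. If $n_1=n_2$, this gives $U\geq e^{-T_0}\psi(n_1\cdot(x-p))$ for every $p$. Then $U\geq e^{-T_0}$, which is absurd.

If $n_1\neq n_2$, we claim that for every $\ep>0$ and all large $T$,
\begin{equation}\label{sector}
A_T\cap B_{\sqrt T}\subset\{n_1\cdot x>-\ep\sqrt T,\ n_2\cdot x>-\ep\sqrt T\}.
\end{equation}
Suppose that, along a sequence $T\to+\infty$, some $p\in A_T\cap B_{\sqrt T}$ has $n_1\cdot p\leq-\ep\sqrt T$. Take $\tau\perp n_1$ with $n_2\cdot\tau>0$, and set $x:=p+\sqrt T(M\tau+\frac\ep2n_1)$. For $M$ large and fixed, the argument of $\psi$ in \eqref{wedge} at $x$ is at least $\frac\ep4\sqrt T$. So $x\in A_{T_0}$. Then $x/\sqrt T$ subconverges to a point of $\mathcal R$ whose product with $n_1$ is at most $-\ep/2$, a contradiction.

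Take the $y_2$ axis along $n_1+n_2$. By \eqref{sector}, Step 3 applies with $a,b\leq C\ep\sqrt T$. This contradicts \eqref{rect} for small $\ep$.

\medskip

\noindent{\bf Step 5: the width is bounded.} By Step 4, $A_T\cap\{x_2\leq t\}$ is compact for every $t$. Let $\omega(T):=\max\{|s|:(s,0)\in A_T\}$, and let $p(T)=(p_1,-L(T))$ be a lowest point of $A_T$. Then $|p_1|\leq\omega(T)$, and both $\omega$ and $L$ tend to $+\infty$. Below we use the symmetry $x_1\to-x_1$ without further mention.

Let $p\in A_T$ and $p'\in A_{T'}$, with $T\leq T'$ and $p'-p=(\theta h,h)$ for some $\theta,h>0$. Apply \eqref{wedge} in $H=\{x_1\geq p_1\}$, with $\ell_1$ as in \eqref{chord} and $\ell_2=(p_1'-x_1)/\sqrt{1+\theta^2}$. This gives
\begin{equation}\label{W}
U(s,p_2')\geq e^{-T}\psi\left(\frac{p_1'-s-\theta\sqrt{2T'}}{\sqrt{1+\theta^2}}\right)\quad\text{ for }s\geq p_1 .
\end{equation}

First, take $p=0\in A_{T_0}$ and $p'=(\omega(T),8\sqrt T)\in A_T$. For large $T$, \eqref{W} shows that $(\omega(T)/2,8\sqrt T)\in A_{T_0}$. By Step 4,
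\begin{equation}\label{small}
\omega(T)=o(\sqrt T).
\end{equation}

Second, for large $T$ we have $A_T\cap\{x_2\leq L+1\}\subset\{|x_1|<20\omega\}$. Otherwise, some $(s,L+1)$ with $s\geq20\omega$ lies in $A_T$. The chord joining it to $p(T)$ crosses $\{x_2=0\}$ at an abscissa at least $6\omega$. So $(2\omega,0)$ lies above the chord, at distance at least $\min(\omega,L)/3$ from its line. By \eqref{chord} this point belongs to $A_T$, contrary to the definition of $\omega$. Now \eqref{rect} and \eqref{small} give $L(T)\geq cT/\omega(T)$.

Last, apply \eqref{W} with $p=p(T)$ and $p'=(\omega(4T),0)\in A_{4T}$. If $p_1'=p_1$, inequality \eqref{rec} below is trivial. Otherwise $0<\theta\leq C\omega(4T)^2/T\leq1$. Let $s:=\omega(4T)-\theta\sqrt{8T}-1/T$. Either $s<p_1\leq\omega(T)$, or $U(s,0)\geq e^{-T}\psi(1/(2T))\geq e^{-2T}$. In both cases $s\leq\omega(2T)$, so that
\begin{equation}\label{rec}
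\omega(4T)\leq\omega(2T)+C\omega(4T)^2/\sqrt T .
\end{equation}
With $\omega_j:=\omega(2^j)$, this reads $(1-\ep_j)\omega_{j+1}\leq\omega_j$, where $\ep_j:=C\omega_{j+1}2^{-j/2}$. By \eqref{small}, $\ep_j\to0$, so $\omega_j=O(1.1^j)$. Then $\sum\ep_j<+\infty$, and $\omega_j$ is bounded. This is a contradiction. \qed

\subsection{Positive layers when $N\geq3$}

We prove Theorem \ref{th:DG} $(iv)$. Let $r:=|x'|$.

\medskip

\noindent{\bf Step 1: two approximate translators.} Given $\sigma_0>0$ and $\lambda$ large, we construct smooth functions $S_\pm=h_\pm(r)-\lambda x_N$, with $h_\pm(0)=0$ and $h_+-h_-$ bounded, such that
\begin{equation}\label{Spm}
\P_k^+(D^2S_+-\nabla S_+\otimes\nabla S_+)\geq1,\qquad \P_k^+(D^2S_--\sigma_0\nabla S_-\otimes\nabla S_-)\leq1 .
\end{equation}
Moreover $h_-'$ is comparable to $r$, and $\P_k^+S_-\leq C_1$, with constants independent of $\sigma_0$ and $\lambda$.

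If $k\leq N-2$, we take $h_\pm=r^2/(2k)$. If $k=N-1$, we set $m:=N-2$ and $h_\pm'(r):=\lambda y_\pm(r/\lambda)$, where
$$
y_\pm(s):=\frac sm(1-w),\qquad w:=\frac mt+\frac{B_\pm}{t^2},\qquad t:=s^2+A,\qquad B_+:=0,\quad B_-:=\tfrac34A^2,
$$
and $A=A(m)$ is large. Then $w\leq7/8$, $1-w\leq my_\pm'\leq1+3w$, and $y_+-y_-$ is integrable. The trace of $D^2S_\pm$ on $\nabla S_\pm^\perp$ is
$$
F_\pm=1-w+\frac{y_\pm'}{1+y_\pm^2}.
$$
For the sign $+$, the last term is at least $m/(s^2+2m^2)\geq w$. So $F_+\geq1$, which gives the first inequality in \eqref{Spm}.

For the sign $-$ and $s^2\leq\sqrt A$, we have $F_-\leq\frac12+o(1)$ as $A\to+\infty$. For $s^2\geq\sqrt A$, the last term is at most $\frac m{s^2}(1+Cw)\leq\frac mt+CA^{3/2}/t^2$. Hence $F_-\leq1-A^2/(3t^2)$ everywhere, once $A$ is fixed large.

The matrix $D^2S_--\sigma_0\nabla S_-\otimes\nabla S_-$ has the positive eigenvalue $y_-/s$ with multiplicity $m$, and a $2\times2$ block in the meridian plane. In the frame tangent and normal to the level set, the entries of this block are
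$$
\frac{y_-'}{1+y_-^2},\qquad \pm\frac{y_-'y_-}{1+y_-^2},\qquad O(1)-\sigma_0\lambda^2(1+y_-^2).
$$
So $\P_k^+$ of this matrix is at most $F_-+C/(\sigma_0\lambda^2t^2)$. This is at most $1$ for large $\lambda$.

\medskip

\noindent{\bf Step 2: a bounded subsolution.} Let $\ell_0:=4\max(1,C_1)$ and $\sigma_0:=e^{-\ell_0}/2$. Fix $\lambda$ accordingly, and write $S=S_-$. For large $L$, set
$$
\Lambda:=(x_N^2+L^2)^{1/4},\quad \eta:=\log\Lambda,\quad \ell:=\log(1+\Lambda e^{-S}),\quad p:=1-e^{-\ell},\quad \varrho:=\ell/\Lambda .
$$
We have $|\eta'|\leq\Lambda^{-2}$, $|\eta''|\leq\Lambda^{-4}$ and $p^2/2\leq p\ell/2\leq\ell-p\leq p\ell$. Also $|\nabla S|^2\leq\lambda^2+C(S+\lambda x_N)$ and $pS\leq1+\log\Lambda$. So $p|\nabla S|^2\leq C\Lambda^2$, with $C$ independent of $L$. Differentiation gives $\Lambda\nabla\varrho=-p\nabla S-(\ell-p)\nabla\eta$ and
\begin{align*}
\Lambda D^2\varrho={}&-pD^2S+p(1-p)\nabla S\otimes\nabla S+p^2(\nabla S\otimes\nabla\eta+\nabla\eta\otimes\nabla S)\\
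&-(\ell-p)D^2\eta+(\ell-p-p^2)\nabla\eta\otimes\nabla\eta .
\end{align*}
Below, $o(1)$ refers to $L\to+\infty$, uniformly in $x$.

If $\ell\leq\ell_0$, then $1-p\geq2\sigma_0$, and Young's inequality yields
$$
\Lambda D^2\varrho\geq-p(D^2S-\sigma_0\nabla S\otimes\nabla S)-o(1)(\ell-p)I .
$$
Hence $\Lambda\P_k^-\varrho\geq-\ell+\frac12(\ell-p)$. If $\ell\geq\ell_0$, the mixed term is $O(1/\Lambda)$, and $\Lambda\P_k^-\varrho\geq-C_1-o(1)\ell\geq-\ell/2$. In both cases
$$
\P_k^-\varrho\geq-(1-p/4)\varrho .
$$

Let $W:=\delta\psi(\mu\varrho)$. On $\{\mu\varrho\leq\rho\}$ we have $\mu^2|\nabla\varrho|^2\leq C\mu^2p+2p^2\rho^2\eta'^2\leq p/2$, for $\mu$ small and $L$ large. Since $s\psi'(s)\leq\psi(s)$ and $\psi''\geq-\psi/4$, we obtain $\P_k^-W\geq-(1-p/8)W$ everywhere. Moreover $W\leq\delta\min(1,\ell)\leq2\delta p$, and $g(W)\geq(1-CW)W$. So $W$ is a positive subsolution for small $\delta$. It tends to $\delta$ as $x_N\to+\infty$.

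\medskip

\noindent{\bf Step 3: conclusion.} By \eqref{Spm}, $\overline U:=\min(\alpha,e^{-S_+})$ is a supersolution. It is nondecreasing in $x_N$. For small $\delta$ it lies above $W$, because $W\leq\delta e^{-S_-}$. So $\underline U(x):=\sup_{t\geq0}W(x',x_N-t)$ is a continuous nondecreasing subsolution below $\overline U$. By Lemma \ref{lem:perron} and \eqref{liouville}, we obtain a positive layer. It tends to $0$ as $|x'|\to+\infty$ with $x_N$ fixed. Since $N\geq3$, it is not one-dimensional. \qed

\subsection{A counterexample to Gibbons' conjecture}

We prove Theorem \ref{th:Gibbons} $(ii)$ by placing a grim reaper below the one-dimensional layer. Set $z:=x_N/\sqrt2$ and $t:=\tan z$. All functions below depend only on $(x_1,x_N)$, and are extended by $0$ outside the slab $\{|z|<\pi/2\}$. To a function $W>0$ in the slab, we associate the quadratic form $M_W(\xi,\eta)$ of the $2\times2$ matrix $I+D^2W/W$.

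For $W=e^{x_1}\cos^2z$ we find $M_W=(\sqrt2\xi-t\eta)^2$, so that $\P_k^-W\leq-W$. The complement of the slab is $k$-minimal. Hence $\overline U:=\min\big(q(x_N+\pi),e^{x_1}\cos^2z\big)$ is a supersolution.

For $\kappa\in(0,1)$, let $p:=1/(1+e^{-\kappa x_1})$, $a:=1-p$ and $W_0:=p^{1/\kappa}\cos^2z$. Then
$$
M_{W_0}=(\sqrt2a\xi-t\eta)^2+p(1+a-\kappa a)\xi^2\geq\tfrac p5(\xi^2+t^2\eta^2).
$$
Let $W:=\delta W_0\exp(-Kp\cos z)$. Differentiating, and using $|\sin z|\leq|t|$, we get
$$
M_W\geq p\Big[\big(\tfrac15-CK\big)(\xi^2+t^2\eta^2)+\tfrac K2\eta^2\cos z\Big]\geq\tfrac K2p\,(\xi^2+\eta^2)
$$
for $K$ small, independently of $\kappa$. Moreover $W_{x_1x_1}\geq-C\kappa pW$. So the two eigenvalues of the $2\times2$ Hessian are at least $-(1-Kp/2)W$ and $-C\kappa pW$ respectively. For small $\kappa$, this gives $\P_k^-W\geq-(1-Kp/4)W$. Since $W\leq\delta\min(p,e^{x_1})\cos^2z$, the function $W$ is a subsolution below $\overline U$ for small $\delta$.

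Lemma \ref{lem:perron} provides a solution $V$ with $W\leq V\leq\overline U$. Then $U:=V+q(x_N-\pi)$ is a solution, because the two supports are at positive distance. It satisfies $0\leq U<\alpha$ and has the required uniform limits. On $\{x_N=0\}$ it is positive and tends to $0$ as $x_1\to-\infty$. So it is not one-dimensional. \qed

\subsection{Further comments}

{\bf Periodic solutions.} The iteration in Lemma \ref{lem:perron} preserves the symmetries of the subsolution. So triply periodic minimal surfaces give nonconstant triply periodic solutions when $N=3$ and $k=2$. Their zero sets are unbounded and meet every large ball, in contrast with the absence of oscillations among radial solutions \cite{AJ}.

\medskip

\noindent{\bf What remains open.} Theorem \ref{th:DG} assumes constant limits at $x_N=\pm\infty$. We do not know whether a bounded monotone solution can change sign without this assumption. We do not classify the positive layers for $N\geq3$, and Theorem \ref{th:reg} does not cover zero sets when $k\leq N-2$.

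\end{document}
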